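\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Shear and bulk viscosity of a QCD drop of arbitrary size and shape in string percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the shear and bulk viscosity over entropy density, $\eta/s$ and $\zeta/s$, of the String Percolation Model at zero baryon chemical potential for a collision region of any size, shape and density profile. The color reduction factor is calculated from the geometry instead of being fitted, and the equation of state obeys the first law. Treating the area covered by strings as a relaxing variable, we find that $\zeta/s$ is proportional to the fraction of that area which lies under a single string, so it is positive and finite. We prove that at every temperature the thermodynamic limit has the lowest $\eta/s$, the highest speed of sound and, for a given relaxation time, the lowest $\zeta/s$ of all geometries. We also bound the excess of both viscosities from above. The minimum of $\eta/s$ always occurs when one fifth of the covered area is singly covered. For a proton-sized drop it is about $1.27$ times its thermodynamic limit. At high temperature the bulk viscosity of an infinite system is exponentially small, whereas the edge of a finite drop gives $\zeta/s\propto T^{-5/3}$ with an explicit coefficient.
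\end{abstract}

\maketitle

\section{Introduction}

The String Percolation Model (SPM) relates the collective behavior seen at RHIC and the LHC to the overlap of color strings in the transverse plane \cite{BP,BMP,review,SSP}. One geometric function, the color reduction factor, fixes the temperature of the medium \cite{Bialas,DP} and its shear viscosity \cite{shear}. It has also been used to estimate the trace anomaly \cite{trace} and the bulk viscosity \cite{Sahu}. Most applications take this function in the thermodynamic limit (TL), although a $pp$ collision contains only tens of strings.

Systems away from that limit (nonTL) have been studied with Monte Carlo methods, which give the percolation threshold \cite{RFB,Texca} and fits of the covered area for selected shapes and string numbers \cite{RP}. The closest work to ours is that of Alvarado Garc\'ia, Bautista, Fern\'andez T\'ellez and Fierro \cite{source}. They represented the largest finite-size deviation by a two-parameter color reduction factor and used it to calculate both viscosities. They found that the minimum of $\eta/s$ grows by a factor $1.42$ and moves to a higher temperature.

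That calculation leaves three problems. The fitted factor does not depend on the size of the system. The pressure, taken from the empirical relation of Ref.~\cite{trace}, does not satisfy $dP=s\,dT$. Finally, the two formulas used for $\zeta/s$ come from other theories: one exceeds $3\times10^4$ in the TL, and the other crosses zero at $1.17\,T_c$ (TL) or $1.32\,T_c$ (nonTL).

In this work we solve these problems and compare every geometry with the TL. We keep the SPM relations of Ref.~\cite{source} for the temperature, the energy density and the shear viscosity. For the bulk viscosity we apply the relaxation mechanism of Mandelstam and Leontovich \cite{ML} to the covered area, which requires no parameter beyond those of Ref.~\cite{source}. The derivations are analytic. The numerical values that illustrate them are hand evaluations of the formulas, and no proof depends on them.

Section~\ref{sec:sources} defines the model and Sec.~\ref{sec:F} gives its color reduction factor. Sections~\ref{sec:T} and \ref{sec:eos} treat the temperature and the equation of state. The shear and bulk viscosities are obtained in Secs.~\ref{sec:shear} and \ref{sec:bulk}.

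\section{Color sources in a bounded region}
\label{sec:sources}

Strings are penetrable disks of area $S_0=\pi r_0^2$, with $r_0=0.2385$~fm, lying entirely inside an overlap region of area $S$ \cite{RP,source}. Their number follows a Poisson distribution of mean $N_s$, and their centers are independent, with an arbitrary probability density $f$. The string density is
\begin{equation}
\xi=N_sS_0/S .
\end{equation}
Because color charges add with random orientations, $n$ strings covering an area $S_n$ have
\begin{equation}
\langle p_T^2\rangle_n=\sqrt{nS_0/S_n}\;\langle p_T^2\rangle_0 ,
\label{cluster}
\end{equation}
where $\langle p_T^2\rangle_0$ refers to one string \cite{BMP}. If $\phi$ is the mean fraction of $S$ that is covered, the color reduction factor is accordingly \cite{RP,source}
\begin{equation}
F(\xi)=\sqrt{\phi(\xi)/\xi}.
\label{F}
\end{equation}

The number of strings over a point $\bm r$ is a Poisson variable of mean $x=\xi w(\bm r)$, where
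\begin{equation}
w(\bm r)=\frac{S}{S_0}\int_{|\bm r'-\bm r|<r_0}f(\bm r')\,d^2r' .
\end{equation}
Writing $\langle\cdot\rangle$ for the average over the region, we have $\langle w\rangle=1$. We denote the peak value by $W=\sup w$. The TL is the case $w\equiv1$.

The general results below use only that $w\ge0$, that $\langle w\rangle=1$, and that the distribution of $w$ stays fixed when $\xi$ changes. They therefore also hold for fluctuating hot spots and for negative binomial string numbers. In those cases $w$ varies from event to event and $\langle\cdot\rangle$ includes the event average.

\section{Finite-size color reduction factor}
\label{sec:F}

The mean area of a random set is the integral of its coverage probability \cite{Robbins}. Hence
\begin{equation}
\phi=\langle1-e^{-x}\rangle,\qquad
F^2=\Big\langle w\int_0^1e^{-\xi wu}\,du\Big\rangle .
\label{phi}
\end{equation}
We will also need the fraction of the covered area that lies under exactly one string,
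\begin{equation}
\nu=\frac{\langle xe^{-x}\rangle}{\phi}=\frac{d\ln\phi}{d\ln\xi},\qquad 0<\nu<1 .
\label{nu}
\end{equation}

Equation~\eqref{phi} shows that $F$ decreases from $F(0)=1$ in every geometry. The parametrization of Ref.~\cite{source},
\begin{equation}
F_s=m\sqrt{\frac{1-e^{-\xi}}{\xi}}+c\sqrt{\frac{1+e^{-\xi}}{\xi}},
\label{Fs}
\end{equation}
with $m\simeq0.77$ and $c\simeq0.06$, instead diverges as $\xi\to0$. Its branch with $F_s>1$ would require the strings to cover more than the sum of their areas.

Our main example is a circular drop of radius $R$, with centers distributed uniformly within the radius $R-r_0$. Let $q=r_0/R<1/2$ and $k=q/(1-q)$. Within the radius $R-2r_0$ we have $w=W=(1-q)^{-2}$. At a larger distance $\rho R$ from the origin, $w=Wv$, where $vS_0$ is the area of the lens between circles of radii $r_0$ and $R-r_0$. In terms of the half-angles $\alpha$ and $\beta$ that the common chord subtends at their centers,
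\begin{align}
&\sin\beta=k\sin\alpha,\qquad \rho=q\cos\alpha+(1-q)\cos\beta,\nonumber\\
&\pi v=\alpha-\sin\alpha\cos\alpha+k^{-2}(\beta-\sin\beta\cos\beta).
\end{align}
Since $d\rho/d\alpha=-\rho\tan\beta$, Eq.~\eqref{phi} becomes
\begin{equation}
1-\phi=(1-2q)^2e^{-W\xi}+2\int_0^\pi\!\rho^2\tan\beta\,e^{-W\xi v}\,d\alpha .
\label{disk}
\end{equation}

For a large drop, expansion in $q$ at fixed $\xi$ gives
\begin{align}
\phi&=1-e^{-\xi}-2qJ(\xi)+O(q^2),\label{smallq}\\
J&=\int_0^\pi\!\sin\alpha\,e^{-\xi(\alpha-\sin\alpha\cos\alpha)/\pi}d\alpha-(2+\xi)e^{-\xi}.\nonumber
\end{align}
For a dense drop, the integral in Eq.~\eqref{disk} is dominated by $\alpha=0$, the only zero of $v$. There $\rho^2\tan\beta\simeq k\alpha$ and $Wv\simeq2\alpha^3/[3\pi(1-q)^3]$, with relative corrections $O(\alpha^2)$. Laplace's method, applied to Eq.~\eqref{disk} and to its $\xi$ derivative, yields
\begin{align}
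1-\phi&=B\xi^{-2/3}+O(\xi^{-4/3}),\nonumber\\
\nu&=\tfrac23B\xi^{-2/3}+O(\xi^{-4/3}),\label{edge}\\
B&=\Gamma(\tfrac53)\left(\tfrac{3\pi}{2}\right)^{2/3}q(1-q)\simeq2.54\,q(1-q).\nonumber
\end{align}
The exponent arises because a lens of depth $d$ has an area proportional to $d^{3/2}$, as in the classical problem of the area missed by a random polygon \cite{RS}. This power law is absent from both the TL and Eq.~\eqref{Fs}, where $\nu$ decays exponentially.

If the number of strings is fixed at $N$, then $e^{-x}$ is replaced by $(1-wS_0/S)^N=e^{-\xi\tilde w}$, with $\tilde w=-(S/S_0)\ln(1-wS_0/S)$. This allows a check against published simulations. For $N=13$ and $q=0.2385$, so that $\xi=0.739$, Eq.~\eqref{disk} with this replacement gives a coverage $0.047$ below $1-e^{-\xi}$. The corresponding fit of Ref.~\cite{RP}, $0.108\{1+\tanh[(\xi-1.20)/0.70]\}$, gives $0.046$.

\section{Temperature}
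\label{sec:T}

Gaussian fluctuations of the string tension turn the Schwinger spectrum into an exponential with inverse slope $T=[\langle p_T^2\rangle_0/2F]^{1/2}$ \cite{Bialas,DP}. With $T_0^2=\langle p_T^2\rangle_0/2$, this reads
\begin{equation}
\left(\frac{T}{T_0}\right)^4=\frac{\xi}{\phi},\qquad
\frac{d\ln T}{d\ln\xi}=\frac{1-\nu}{4}>0 .
\label{T}
\end{equation}
Each $T>T_0$ thus corresponds to exactly one density. The scale $T_0$ is a property of a single string and is common to all systems. We fix it by requiring $T=T_c=154$~MeV at $\xi_c=1.128$ in the TL, as in Ref.~\cite{source}, which gives $T_0=0.880\,T_c$.

We now compare an arbitrary system with the TL. From here on, the label TL denotes the value in that limit \emph{at the same temperature}. Define the average over covered points and an auxiliary function by
\begin{equation}
\E[g]=\frac{\langle(1-e^{-x})g(x)\rangle}{\phi},\qquad M(x)=\frac{x}{1-e^{-x}} .
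\end{equation}
Equations~\eqref{nu} and \eqref{T} then take the form
\begin{align}
(T/T_0)^4&=\E[M]=M(\xi_\TL),\label{EM}\\
\nu&=\E[Me^{-x}]=(T/T_0)^4-\E[x].\label{Enu}
\end{align}

The function $M$ is increasing, and it is strictly convex because
\begin{equation}
M''(x)=\frac{(x/2)\coth(x/2)-1}{2\sinh^2(x/2)}>0 .
\end{equation}
Jensen's inequality gives $M(\E[x])\le\E[M]=M(\xi_\TL)$. With Eq.~\eqref{Enu}, we obtain
\begin{equation}
\E[x]\le\xi_\TL,\qquad \nu\ge\nu_\TL .
\label{nubound}
\end{equation}
Equality holds only if $w$ takes a single nonzero value.

Next, concavity of $1-e^{-x}$ gives $\phi\le1-e^{-\xi}$, so $M(\xi)\le\xi/\phi=M(\xi_\TL)$. Also, $x\le W\xi$ in Eq.~\eqref{EM} gives $M(\xi_\TL)\le M(W\xi)$. Therefore $\xi\le\xi_\TL\le W\xi$. Since $\phi/\xi$ is fixed by the temperature,
\begin{equation}
\phi_\TL/W\le\phi\le\phi_\TL .
\label{phibound}
\end{equation}

A system with fixed $N$ has the same coverage as a Poisson system with profile $\tilde w/\gamma$ and density $\gamma\xi$, where $\gamma=\langle\tilde w\rangle$. The comparisons in this paper apply to it with that profile and with $T_0$ replaced by $\gamma^{-1/4}T_0$. For $R=1$~fm this shift is below $1.3\%$.

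\section{Energy density and equation of state}
\label{sec:eos}

In the SPM the energy density is proportional to the string density, with $\varsigma=0.56$~GeV/fm$^3$ \cite{review,source}. By Eq.~\eqref{T},
\begin{equation}
\varepsilon=\varsigma\xi=a\phi T^4,\qquad a=\varsigma/T_0^4 .
\label{eps}
\end{equation}
This is the energy of a massless gas that fills only the covered area. A similar local matching is used in Ref.~\cite{PSA}.

References~\cite{trace,source} obtain the pressure from $(\varepsilon-3P)/T^4=s/\eta$, where $s/\eta=5\phi/(TL)$ and $L$ is the string length. That relation conflicts with the first law. At high density, both the TL and Eq.~\eqref{Fs} give a constant $\phi$ up to exponentially small terms. Then $P=\phi(aT^4-5T^3/L)/3$, and $T\,dP/dT-(\varepsilon+P)$ equals $-10\phi T^3/(3L)$ instead of zero.

No such relation is needed, because $T(\xi)$ and $\varepsilon(\xi)$ already determine the entropy. We integrate $T\,ds=d\varepsilon$, with $s=0$ in the absence of strings, and set $P=Ts-\varepsilon$. For the ratio $h=Ts/\varepsilon=1+P/\varepsilon$ this gives
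\begin{align}
h&=\int_0^1\frac{T(\xi)}{T(y\xi)}\,dy=\int_0^1H_y^{1/4}\,dy,\label{h}\\
H_y&=\frac{\phi(y\xi)}{y\,\phi(\xi)}=\E\!\left[\frac{M(x)}{M(yx)}\right].\nonumber
\end{align}
The speed of sound follows from Eq.~\eqref{T}:
\begin{equation}
c_s^2=\frac{dP}{d\varepsilon}=s\frac{dT}{d\varepsilon}=\frac{h(1-\nu)}{4}.
\label{cs}
\end{equation}

Since $\phi$ increases, $H_y<1/y$. By Eq.~\eqref{phi}, $F^2$ is the Laplace transform of a positive measure, so $\ln F^2$ is convex in $\xi$. It lies above its tangent, whose slope is $-(1-\nu)/\xi$, and thus $H_y=F^2(y\xi)/F^2(\xi)\ge e^{(1-y)(1-\nu)}$. Inserting both bounds in Eq.~\eqref{h}, we find
\begin{equation}
1<h<\frac43,\qquad e^{(1-\nu)/4}-1\le c_s^2<\frac{1-\nu}{3}.
\label{window}
\end{equation}
The pressure and the trace anomaly are therefore positive in every geometry.

To compare with the TL, we integrate $d(P/T)/dT=\varepsilon/T^2$ from $P(T_0)=0$ and use $d\ln\varepsilon/d\ln T=4/(1-\nu)$:
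\begin{equation}
h-1=T\int_{T_0}^T\frac{dT'}{T'^2}\exp\left[-\int_{T'}^T\frac{4\,d\ln T''}{1-\nu(T'')}\right].
\end{equation}
The right-hand side decreases when $\nu$ increases. Equations~\eqref{nubound} and \eqref{cs} then imply
\begin{equation}
h\le h_\TL,\qquad c_s^2\le c_{s,\TL}^2 .
\label{csbound}
\end{equation}
Finite size and inhomogeneity can only soften the equation of state.

\section{Shear viscosity}
\label{sec:shear}

We use the kinetic relation $\eta/s=T\lambda/5$ \cite{HG}. In the SPM the density of scatterers is $N_sF/(SL)$ and their cross section is $S_0F$, with $L=1$~fm \cite{shear,source}. The mean free path is then $\lambda=L/\phi$, and
\begin{equation}
\frac{\eta}{s}=\frac{TL}{5\phi}=\frac{T_0L}{5}\,\xi^{1/4}\phi^{-5/4}.
\label{eta}
\end{equation}
Equation~\eqref{phibound} gives, at every temperature,
\begin{equation}
1\le\frac{\eta/s}{(\eta/s)_\TL}\le W .
\label{etabound}
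\end{equation}
Both constants are optimal. The lower one is attained for $w\equiv1$. The upper one is attained when $w=W$ on a fraction $1/W$ of the region and vanishes elsewhere, which is the limit of thin strings confined to that fraction. No single function of $\xi$ can therefore describe the maximum deviation from the TL for all profiles. That deviation is set by the ratio of peak to mean string density.

The ratio $\eta/s$ diverges as $\xi\to0$ and as $\xi\to\infty$, so it has a minimum. From Eq.~\eqref{eta}, $d\ln(\eta/s)/d\ln\xi=(1-5\nu)/4$. Together with Eq.~\eqref{window}, this shows that at the minimum
\begin{equation}
\nu=\frac15,\qquad e^{1/5}-1\le c_s^2<\frac{4}{15}.
\label{fifth}
\end{equation}
In any geometry, then, $\eta/s$ is lowest when one fifth of the covered area is singly covered, and $c_s^2$ at that point lies between $0.221$ and $0.267$.

In the TL, $\nu=\xi/(e^\xi-1)$ decreases monotonically and reaches $1/5$ at $\xi_*=2.660$. There $T=1.144\,T_c$ and $\eta/s=0.192$, about $1\%$ above the values quoted in Ref.~\cite{source}. At lower temperatures Eq.~\eqref{nubound} gives $\nu\ge\nu_\TL>1/5$, so no system can have its minimum there. The shift to higher temperature, observed in Ref.~\cite{source} for one parametrization, is thus a general property of the model.

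For a large circular drop we insert Eq.~\eqref{smallq} in Eq.~\eqref{eta}. The displacement of the minimum does not affect its value at first order, so
\begin{equation}
\frac{(\eta/s)_{\min}}{(\eta/s)_{\min,\TL}}
=1+\frac{5J(\xi_*)}{2(1-e^{-\xi_*})}\,\frac{r_0}{R}+O(q^2).
\label{size}
\end{equation}
With $J(\xi_*)\simeq0.422$, the coefficient of $r_0/R$ is about $1.14$. The increase is about $4\%$ for $R=6.5$~fm and $9\%$ for $R=3$~fm. For a $pp$ drop with $R=1$~fm, the full Eq.~\eqref{disk} places the minimum at $\xi\simeq2.77$ and $T\simeq1.21\,T_c$. Its value is $\eta/s\simeq0.24$, or $1.27$ times the TL minimum, to be compared with the factor $1.42$ from Eq.~\eqref{Fs}.

\section{Bulk viscosity}
\label{sec:bulk}

Bulk viscosity appears when an internal variable lags behind the expansion \cite{ML}. Relativistic versions of this mechanism are given in Refs.~\cite{SY,GAH}. We take the internal variable to be the instantaneous covered fraction $\chi$, whose equilibrium value is $\phi$, and make three assumptions.

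(i) Equation~\eqref{cluster} does not depend on how the strings are arranged, so we use it also out of equilibrium. The temperature is then $\tilde T=(\varepsilon/a\chi)^{1/4}$.

(ii) The entropy density $\tilde s$ and the isotropic pressure are functions of $\varepsilon$ and $\chi$ only. At fixed $\varepsilon$, the entropy is maximal at $\chi=\phi$.

(iii) Expansion does not change $\chi$ directly, as is the case for stretching along the beam axis, which leaves the transverse pattern intact. The coverage relaxes as $D\chi=-(\chi-\phi)/\tau_\Pi$, where $D$ is the comoving derivative.

The first two assumptions determine the entropy. Integrating $\partial\tilde s/\partial\varepsilon=1/\tilde T$ leaves an arbitrary function of $\chi$. Its derivative is fixed by $\partial\tilde s/\partial\chi=0$ at $\chi=\phi$, and we obtain
\begin{equation}
\tilde s=\frac43(a\chi)^{1/4}\varepsilon^{3/4}-\frac a3\int_0^\chi T_e^3(\chi')\,d\chi' .
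\label{stilde}
\end{equation}
Here $T_e(\chi)$ is the temperature at which the equilibrium coverage equals $\chi$, and it is an increasing function. The derivative $\partial\tilde s/\partial\chi=a(\tilde T^3-T_e^3)/3$ therefore decreases with $\chi$, and its zero at $\chi=\phi$ is a maximum. Along that line $d\tilde s=d\varepsilon/T$, so $\tilde s$ reduces to the entropy of Sec.~\ref{sec:eos}.

Let $\theta$ be the expansion rate and $P+\Pi$ the isotropic pressure. We omit the shear stress, which decouples at linear order. Energy conservation, $D\varepsilon=-(\varepsilon+P+\Pi)\theta$, gives the entropy production
\begin{equation}
D\tilde s+\tilde s\theta=\frac{\tilde T\tilde s-\varepsilon-P-\Pi}{\tilde T}\,\theta
-\frac{\partial\tilde s}{\partial\chi}\,\frac{\chi-\phi}{\tau_\Pi}.
\end{equation}
The relaxation contribution is nonnegative. The coefficient of $\theta$ depends only on the state, while $\theta$ is arbitrary, so the second law requires $P+\Pi=\tilde T\tilde s-\varepsilon$.

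We now linearize in $\theta$ and $\delta\chi=\chi-\phi$. At fixed $\varepsilon$ the entropy is stationary and $\tilde T\propto\chi^{-1/4}$, so
\begin{equation}
\Pi=-\frac{Ts}{4\phi}\,\delta\chi .
\end{equation}
By Eq.~\eqref{nu}, the equilibrium coverage changes at the rate $D\phi=\nu\phi\,D\varepsilon/\varepsilon=-\nu\phi h\theta$. Assumption (iii) then gives $\tau_\Pi D\delta\chi+\delta\chi=\tau_\Pi\nu\phi h\theta$. This is the Israel--Stewart equation $\tau_\Pi D\Pi+\Pi=-\zeta\theta$, with
\begin{equation}
\frac{\zeta}{s}=\frac{\tau_\Pi T}{4}\,\nu h
=\tau_\Pi T\left[\frac13-c_s^2-\frac{\varepsilon-3P}{12\,\varepsilon}\right].
\label{zeta}
\end{equation}
The second form follows from Eq.~\eqref{cs}.

Equations~\eqref{nu} and \eqref{window} imply $0<\zeta/s<\tau_\Pi T/3$ for all geometries and temperatures. As $T\to T_0$, $\zeta/s$ tends to $\tau_\Pi T_0/4$, which is $0.17$ for the value $\tau_\Pi=1$~fm used in Ref.~\cite{source}. The bulk sector is also causal, since its squared signal speed is $c_s^2+\zeta/(\tau_\Pi Ts)=h/4<1/3$.

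The two earlier estimates behave differently. The kinetic formula $\zeta=15\eta(1/3-c_s^2)^2$ \cite{Sahu,source} inherits the divergence of $\eta/s$ at $T_0$. The projection operator formula used in Ref.~\cite{source}, obtained in Ref.~\cite{HKKR} for a pion gas, has the second form of Eq.~\eqref{zeta} with $2/[9(\varepsilon+P)]$ in place of $1/(12\varepsilon)$. That coefficient is more than twice as large, which makes the result negative once $\nu$ is small compared with $(\varepsilon-3P)/\varepsilon$.

We next show that, for a given $\tau_\Pi$, no geometry has a lower $\zeta/s$ than the TL. This does not follow from the previous bounds, because $\nu$ and $h$ move in opposite directions. From Eqs.~\eqref{Enu} and \eqref{h} and H\"older's inequality,
\begin{equation}
\nu h=\int_0^1\!\big(\nu^{4/5}H_y^{1/5}\big)^{5/4}dy\ge\int_0^1\!\big(\E[K_y]\big)^{5/4}dy,
\label{holder}
\end{equation}
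where
\begin{equation}
K_y(x)=M(x)\,e^{-4x/5}\,M(yx)^{-1/5}.
\end{equation}
To see that $K_y$ is decreasing and convex, let $\psi=\ln M$. Then
\begin{align}
\psi'&=\frac1x-\frac1{e^x-1}=\frac12-\sum_{j\ge1}\frac{2x}{x^2+4\pi^2j^2},\\
\psi''&=\frac{1}{4\sinh^2\frac x2}-\frac1{x^2}=-\sum_{j\ge1}\frac{2(4\pi^2j^2-x^2)}{(x^2+4\pi^2j^2)^2}.\nonumber
\end{align}
The closed forms give $\psi'>0$ and $\psi''<0$. The series give $\psi'\le1/2$ and $\psi''\ge-\sum_j(2\pi^2j^2)^{-1}=-1/12$. It follows that
\begin{align}
(\ln K_y)'&=\psi'(x)-\frac45-\frac y5\psi'(yx)\le-\frac3{10},\nonumber\\
(\ln K_y)''&=\psi''(x)-\frac{y^2}{5}\psi''(yx)\ge-\frac1{12}.
\end{align}
Hence $K_y'<0$ and $K_y''/K_y\ge9/100-1/12>0$. Jensen's inequality and Eq.~\eqref{nubound} now give
\begin{equation}
\E[K_y]\ge K_y(\E[x])\ge K_y(\xi_\TL).
\end{equation}
In the TL, $x=\xi_\TL$ everywhere and Eq.~\eqref{holder} is an equality. We conclude that $\nu h\ge\nu_\TL h_\TL$.

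For an upper bound, write $xe^{-x}=-z\ln z$ with $z=e^{-x}$. This is concave in $z$, and $\langle z\rangle=1-\phi$, so $\nu\le G(\phi)$ with
\begin{equation}
G(\phi)=-\frac{1-\phi}{\phi}\ln(1-\phi)=1-\sum_{j\ge1}\frac{\phi^j}{j(j+1)} .
\end{equation}
The function $G$ is decreasing and $G(\phi_\TL)=\nu_\TL$. Using Eqs.~\eqref{phibound} and \eqref{csbound}, we arrive at
\begin{equation}
1\le\frac{\zeta/s}{(\zeta/s)_\TL}\le\frac{G(\phi_\TL/W)}{G(\phi_\TL)}
\label{zetabound}
\end{equation}
at every temperature. The two bounds merge as $W\to1$. The lower one is strict for a finite drop, where $w$ goes continuously to zero. It also holds if $\tau_\Pi$ is taken proportional to $\lambda$, since $\lambda\ge\lambda_\TL$. In particular, finite size cannot reduce the largest value of $\zeta/s$, whereas both estimates of Ref.~\cite{source} gave such a reduction.

The size dependence is strongest at high temperature, where $h\to4/3$ and $\xi\simeq(T/T_0)^4$. Equations~\eqref{edge} and \eqref{zeta} give the leading behavior
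\begin{equation}
\frac{\zeta}{s}\simeq\tau_\Pi T\times
\begin{cases}
\frac13\,(T/T_0)^4\,e^{-(T/T_0)^4}, & \text{TL},\\[4pt]
\frac29\,B\,(T_0/T)^{8/3}, & \text{circular drop}.
\end{cases}
\label{tail}
\end{equation}
A hot infinite system is almost completely covered, and its coverage no longer responds to expansion. A finite drop always keeps a rim of singly covered area. For constant $\tau_\Pi$, this rim produces a tail $\zeta/s\propto q(1-q)\,T^{-5/3}$.

\begin{table}[t]
\caption{Viscosities and speed of sound in the TL and for a circular $pp$ drop with $R=1$~fm, for $L=\tau_\Pi=1$~fm. The integrals in Eqs.~\eqref{disk} and \eqref{h} were evaluated by hand with Simpson's rule and, at high density, with their large-$\xi$ expansions. The last digit is approximate.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & \multicolumn{2}{c}{$\eta/s$} & \multicolumn{2}{c}{$c_s^2$} & \multicolumn{2}{c}{$\zeta/s$}\\
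$T/T_c$ & TL & $pp$ & TL & $pp$ & TL & $pp$\\ \hline
1.0 & 0.231 & 0.314 & 0.122 & 0.118 & 0.112 & 0.116\\
1.2 & 0.194 & 0.245 & 0.253 & 0.227 & 0.033 & 0.056\\
1.5 & 0.234 & 0.266 & 0.309 & 0.278 & $7\times10^{-4}$ & 0.031\\
2.0 & 0.312 & 0.330 & 0.323 & 0.307 & $3\times10^{-11}$ & 0.018\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} illustrates these results. At $1.5\,T_c$ the finite size of a $pp$ drop raises $\eta/s$ by about $13\%$, but it raises $\zeta/s$ by a factor of almost $50$. The TL entries at that temperature also show that the holographic conjecture $\zeta/\eta\ge2(1/3-c_s^2)$ \cite{Buchel} does not hold in general for this mechanism. In both systems $\eta/s$ passes through a minimum while the tabulated $\zeta/s$ decreases, which is the qualitative pattern found on the lattice for the gluon plasma \cite{Ding}.

Finally, the two viscosities are related at the minimum of $\eta/s$. Setting $\nu=1/5$ in Eqs.~\eqref{cs} and \eqref{zeta} gives $\zeta/s=\tau_\Pi Tc_s^2/4$. By Eq.~\eqref{fifth},
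\begin{equation}
0.276<\frac{\lambda}{\tau_\Pi}\,\frac{\zeta}{\eta}=\frac54c_s^2<\frac13
\label{ratio}
\end{equation}
at that point, for every size, shape and profile.

\section{Conclusions}

We have obtained $\eta/s$, $c_s^2$ and $\zeta/s$ in the SPM for an arbitrary collision geometry, with no fitted finite-size parameters and with a thermodynamically consistent equation of state. The bulk viscosity, Eq.~\eqref{zeta}, follows from the relaxation of the covered area. It neither diverges nor changes sign.

The TL is the extreme case of the model. At a given temperature it has the lowest $\eta/s$, the highest speed of sound and, for a given relaxation time, the lowest $\zeta/s$, as stated in Eqs.~\eqref{etabound}, \eqref{csbound} and \eqref{zetabound}. The minimum of $\eta/s$ obeys the geometry-independent conditions \eqref{fifth} and \eqref{ratio}, and its value has a leading correction proportional to $r_0/R$. For the bulk viscosity, the edge of the drop turns an exponential decay with temperature into a power law.

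These are results within the SPM, and they share its limitations. Equations~\eqref{F}, \eqref{T}, \eqref{eps} and \eqref{eta} are model inputs. The bulk viscosity rests in addition on assumptions (i)--(iii), and $\tau_\Pi$ is not predicted. The coefficients describe the drop as a whole, and in $pp$ collisions, where $\lambda$ is comparable to $R$, they should be read as effective parameters. Strings with a repulsive core \cite{RDP,PSS} are not covered by the proofs.

The model also has no hadronic phase below $T_0$, and its consistent equation of state follows lattice QCD only roughly. In the TL, $c_s^2$ is $0.12$ at $T_c$ and $0.31$ at $1.5\,T_c$, against lattice values near $0.15$ and $0.25$ \cite{HotQCD}. By Eq.~\eqref{csbound}, a nonuniform profile can reduce the second difference but not the first, which requires a change in the model inputs.

\end{document}
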